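\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newcommand{\qed}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\rk}{rk}
\title{Compact K\"ahler spaces without a\\ strong Macaulayfication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $X$ be a complex space or an excellent noetherian scheme. The points where the depth of the local ring equals its dimension form a dense Zariski open set $\CM(X)$, the Cohen--Macaulay locus. A proper morphism
$$\pi:X'\rightarrow X$$
is called a {\it strong Macaulayfication} if $X'$ is Cohen--Macaulay, $\pi$ is an isomorphism over $\CM(X)$, and $\pi^{-1}(\CM(X))$ is dense in $X'$.

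For schemes, such morphisms always exist. Faltings \cite{Fa}, who introduced the problem, constructed them when the complement of $\CM(X)$ is finite. Kawasaki \cite{Ka} obtained Cohen--Macaulay birational models with no restriction on this complement, at the price of modifying $\CM(X)$. \v{C}esnavi\v{c}ius \cite{Ce} then proved that every quasi-excellent noetherian scheme, reduced or not, has a strong Macaulayfication. For recent work on normal Cohen--Macaulay models, see \cite{Mb}.

Less is known for complex spaces. A desingularization is Cohen--Macaulay, but it changes every singular point. Since analytic local rings are excellent, \cite{Ce} solves the problem for germs. Desingularizations of germs can be glued because they can be chosen canonically \cite{BM,Te}. The constructions of \cite{Fa,Ka,Ce}, on the other hand, depend on a choice of hypersurfaces in general position, and a compact complex space may have few hypersurfaces or none. This leaves the following question, which to our knowledge was open even in the K\"ahler case.

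\medskip
{\it Does every compact complex space have a strong Macaulayfication?}
\medskip

We prove that the answer is no.

\begin{theo}\label{main}
For every $n\geq6$, some compact K\"ahler manifold contains a reduced closed subspace $X$ of pure dimension $n$ which has no strong Macaulayfication. If $X$ is not required to be reduced, the same holds for every $n\geq5$.
\end{theo}

The theorem excludes all proper morphisms $\pi$ as above: we assume neither that $\pi$ is projective nor that $X'$ is K\"ahler. Our spaces are fibre bundles with projective fibres over a torus without subvarieties. The lack of meromorphic functions forces a modification of $X$ to inherit certain symmetries of the fibre. These symmetries allow us to twist a Cohen--Macaulay module into one which has the same restriction to a hypersurface but contradictory properties away from it.

In the appendix we show that every compact complex space of dimension at most $4$ has a strong Macaulayfication, so the bound $5$ is optimal. Our examples are reducible. We do not know what happens for normal spaces, or for reduced spaces of dimension $5$.

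\section{A criterion for the non-existence of strong Macaulayfications}\label{crit}

We write $w=(m_1,m_2,m_3,j)\in\Q^4$ and consider the five linear forms
$$\ell_i=m_i\quad(i=1,2,3),\qquad \ell_4=j,\qquad \ell_5=m_1+m_2+m_3-j.$$
The inequalities $\ell_i\geq0$ define a cone $\Pi$ over a triangular prism. We put $\gamma=(0,0,0,1)$, and note that $\ell_4$ and $\ell_5$ take odd values on $\gamma+2\Z^4$. We also put
$$\lambda=1+t,\qquad O=\C[[t]],\qquad K=\C((t)).$$

Let $B=\bigoplus B_w$ be a $\C[\lambda^{\pm1}]$-algebra graded by $\Q^4$, with $\lambda$ of weight $0$. Let $J_i(B)$ be the ideal generated by the $B_w$ with $\ell_i(w)\neq0$, and let
$$S(B)=\bigoplus_{w\in2\Z^4}B_w,\qquad M(B)=\bigoplus_{w\in\gamma+2\Z^4}B_w.$$
For $i=1,2,3$, let $U_i\subset\Spec S(B)$ be the complement of the zero set of $J_i(S(B))$, and let $U=U_1\cup U_2\cup U_3$.

Suppose that $M$ is a graded $S(B)$-module whose associated sheaf vanishes on $U_1\cap U_2\cap U_3$. We define a sheaf $M^\lambda$ on $U$. Its sections are the triples $(f_1,f_2,f_3)$, with $f_i$ a section of $M$ over $U_i$, such that on the respective intersections
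\begin{equation}\label{glue}
f_2=f_1,\qquad f_3=f_2,\qquad f_3=\lambda f_1.
\end{equation}
This sheaf is isomorphic to $M$ on each $U_i$, and $H^0(U,M^\lambda)$ is a graded $S(B)$-module. Since $M(B)\subset J_4(B)\cap J_5(B)$, the construction applies to $M(B)$ whenever
\begin{equation}\label{five}
J_1(B)\cap\dots\cap J_5(B)=0.
\end{equation}

Now let $R$ be a $\Z^4$-graded algebra, finitely generated over $R_0=\C[\lambda^{\pm1}]$, and let $R_K=R\otimes_{R_0}K$. We make the following assumptions. The first implies (\ref{five}) for $R$ and $R_K$, so that the third makes sense.
\begin{enumerate}
\item\label{a} The weights of $R$ lie on the boundary of $\Pi$.
\item\label{b} The element $t$ is not a zero divisor, and $R[1/t]$ is Cohen--Macaulay of pure dimension $d+1$. For every minimal prime $\p$, the weights of $R/\p$ generate a group of rank $d$. Moreover, either $d=3$, or $d=2$ and $J_4(R)$ is nilpotent.
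\item\label{c} Let $M=M(R_K)$ and $N=H^0(U,M^\lambda)$. Either $\dim_KN_w>\dim_KM_w$ for some $w$, or $N$ is not a finitely generated Cohen--Macaulay $S(R_K)$-module.
\end{enumerate}

Choose homogeneous generators $u_1,\dots,u_\nu$ of $R$ over $R_0$, of nonzero weights $w_1,\dots,w_\nu\in\Pi$. They generate an ideal $R_+$ with $R/R_+=R_0$. They also embed the complex space $Z=(\Spec R)^{an}$ in $\C^\nu\times\C^*$, equivariantly for the group $T=(\C^*)^4$. Let $\overline Z$ be the schematic closure of $Z$ in $\mathbb P^\nu\times\mathbb P^1$.

Let $A$ be a complex torus of dimension $g\geq2$ whose proper analytic subsets are finite. A very general torus has this property \cite[\S10]{Ue}. Choose four elements of ${\rm Pic}^0(A)$ which are independent over $\Z$. They define a principal $T$-bundle $\mathcal T\rightarrow A$, and the line bundle $L^w$ attached to a character $w\in\Z^4$ is trivial only for $w=0$. We set
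$$X=\mathcal T\times^T\overline Z.$$
This space has pure dimension $g+d+1$, and it is reduced if $R$ is. It is a closed subspace of the product of $\mathbb P^1$ with a projectivized vector bundle over $A$, which is a compact K\"ahler manifold.

\begin{prop}\label{prop1}
Under assumptions \ref{a}, \ref{b} and \ref{c}, the space $X$ has no strong Macaulayfication.
\end{prop}

{\bf Proof.} Assume that $\pi:X'\rightarrow X$ is one. All that we need from it is contained in the next statement.

\begin{prop}\label{prop2}
There exist a finitely generated $O$-algebra $B$, graded by a lattice $\Gamma$ with $\Z^4\subset\Gamma\subset\Q^4$, and a graded $R_0$-algebra homomorphism $R\rightarrow B$, with the following properties.
\begin{enumerate}
\item[(i)] The $B_w$ are free $O$-modules of bounded rank. There is a graded ideal $\m$ with $B/\m=\C$ which contains every proper graded ideal, and $B_\m$ is Cohen--Macaulay of dimension $d+1$.
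\item[(ii)] $B[1/t]$ is the product of $R_K$ and of finitely many graded rings, in each of which one of the $u_k$ is invertible.
\item[(iii)] $B$ satisfies (\ref{five}), and $J_4(B)$ is nilpotent if $J_4(R)$ is.
\end{enumerate}
\end{prop}

We postpone its proof and first derive a contradiction with assumption \ref{c}. Observe that
\begin{equation}\label{ineq}
\dim_KN_w\geq\dim_KM_w\quad\mbox{for all }w.
\end{equation}
Indeed, if $M_w\neq0$, then $w$ is a nonzero point of $\Pi$, so $\ell_i(w)>0$ for some $i\leq3$. By (\ref{five}), every $f\in M_w$ vanishes on the intersection of the two open sets other than $U_i$. According as $i=1,2,3$, the triple
$$(f,f,\lambda f),\qquad(f,f,f),\qquad(f,\lambda f,\lambda f)$$
therefore satisfies (\ref{glue}). The resulting map $M_w\rightarrow N_w$ is injective, because $R_K$ has positive depth at the vertex.

Write $S'=S(B)$ and $M'=M(B)$, and denote by $U'_i$ and $U'$ the open subsets of $\Spec S'$ defined above. Since $2\Z^4$ has finite index in $\Gamma$, the ring $B$ is a finite $S'$-module. Its direct summand $M'$ is thus a maximal Cohen--Macaulay module. Here and below, depth conditions on graded modules need only be checked at $\m\cap S'$, which contains all proper graded ideals. By (iii) we can form
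$$N'=H^0(U',M'^\lambda).$$

The finitely generated $\C$-algebra
$$S'/(tS'+J_1(S')+J_2(S')+J_3(S'))$$
has all its weights on the line $\Z\gamma$, and its graded pieces have bounded dimension. So its Krull dimension is at most $1$, and it is $0$ if $J_4(B)$ is nilpotent. In both cases of assumption \ref{b}, we obtain
\begin{equation}\label{small}
\dim\,(\{t=0\}- U')\leq d-2.
\end{equation}
As $M'/tM'$ is Cohen--Macaulay of dimension $d$, this gives
$$H^0(U',M'/tM')=M'/tM'.$$
Now $\lambda\equiv1$ modulo $t$, so the reduction of $M'^\lambda$ modulo $t$ is the sheaf $M'/tM'$ on $U'$. Taking sections, we get an injection of graded modules
\begin{equation}\label{inj}
N'/tN'\hookrightarrow M'/tM'.
\end{equation}

A section of $M'^\lambda$ which is divisible by all powers of $t$ vanishes near $U'\cap\{t=0\}$. The module $M'$ has no embedded components, and every component of its support meets $\{t=0\}$ in dimension $d$. By (\ref{small}), every such component meets $U'\cap\{t=0\}$, so the section is zero. Thus each $N'_w$ is a separated torsion-free $O$-module whose reduction modulo $t$ has finite dimension. Since $O$ is complete, $N'_w$ is free of finite rank, and (\ref{inj}) gives
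\begin{equation}\label{rank}
\rk N'_w\leq\rk M'_w.
\end{equation}

We compute these ranks with (ii). The factor $R_K$ contributes $M$ to $M'[1/t]$ and $N$ to $N'[1/t]$. In any other factor some $u_k$ is invertible. Then $u_k^2\in J_i(S')$ for some $i\leq3$, so the corresponding part of $\Spec S'[1/t]$ lies in $U'_i$. There $M'^\lambda\cong M'$, and the contributions to $N'[1/t]$ and $M'[1/t]$ are isomorphic. Hence
$$\rk N'_w-\rk M'_w=\dim_KN_w-\dim_KM_w.$$
By (\ref{ineq}) and (\ref{rank}), both sides vanish for all $w$. This rules out the first alternative in assumption \ref{c}, and shows that (\ref{inj}) is an isomorphism.

By Nakayama's lemma in each weight, homogeneous lifts of generators of $M'/tM'$ generate $N'$. Since $t$ is not a zero divisor on $N'$ and $N'/tN'$ is Cohen--Macaulay, so is $N'$. The direct factor $N$ of $N'[1/t]$ is then finitely generated and Cohen--Macaulay. This rules out the second alternative.
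\qed

{\bf Proof of Proposition \ref{prop2}.} The ring $B$ will be the sum of the weight spaces in a completed local ring of a very general fibre of $X'\rightarrow A$.

Let $Y=\mathcal T\times^TZ$ and $Y'=\pi^{-1}(Y)$. By assumption \ref{b}, the map $Y'\rightarrow Y$ is an isomorphism where $t\neq0$. The set $\{t=0\}$ is nowhere dense in $Y'$, so it has dimension $g+d$. For $a\in A$ outside a set of measure zero, its fibre over $a$ has dimension $d$. Local coordinates on $A$ centred at $a$, followed by $t$, then form a regular sequence on the Cohen--Macaulay space $Y'$. For such $a$, the fibre $Y'_a$ is Cohen--Macaulay of dimension $d+1$, and $t$ is not a zero divisor on it.

The ideal $R_+$ defines a submanifold $\Sigma\cong A\times\C^*$ of $Y$. Let $\Sigma'\subset Y'$ be the closure of $\Sigma-\{t=0\}$. The modification $\Sigma'\rightarrow\Sigma$ is an isomorphism outside an analytic subset of codimension at least $2$ contained in $\{t=0\}\cong A$, that is, outside a finite set. So for all but finitely many $a$, there is a unique point $p_a\in\Sigma'$ over $a$ with $t=0$, and $a\mapsto p_a$ is a holomorphic section. The closure of its image is a compact analytic set, with ideal $\mathcal I$ say. The direct image of $\cO_{Y'}/\mathcal I^n$ on $A$ is coherent. Over the complement $A_n$ of a finite set it is therefore a vector bundle, of some rank $\rho$, whose fibres are the algebras
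$$Q_n(a)=\cO_{Y'_a,p_a}/\m_{p_a}^n.$$

A point $e\in\mathcal T$ over $a$ identifies $Y_a$ with $Z$, and so makes $Q_n(a)$ an $R$-algebra. Moving $e$ by $\tau\in T$ multiplies the image of $u_k$ by $\tau^{w_k}$. We claim that {\it the isomorphism class of this $R$-algebra is constant for $e$ outside a proper analytic subset of $\mathcal T|_{A_n}$.}

To see this, let $V$ be the affine space of tuples consisting of a bilinear multiplication on $\C^\rho$ and $\nu+1$ vectors of $\C^\rho$. A point $e$ and a basis of $Q_n(a)$ give a point of $V$, the vectors being $t,u_1,\dots,u_\nu$. These pairs form a connected manifold, so the Zariski closure $V'$ of their image is irreducible. It is stable under $GL_\rho$.

An invariant rational function on $V'$ defines a meromorphic function $h$ on $\mathcal T|_{A_n}$. In a local trivialization of $\mathcal T$, it is a quotient of two Laurent polynomials in $\tau$ whose coefficients are meromorphic functions on the base. These polynomials become unique if we take them coprime and require the lexicographically first term of the denominator to be $1$. This normalization is preserved by changes of trivialization, so the coefficients are global meromorphic sections of the bundles $L^w$ on $A_n$. They extend meromorphically to $A$ because $g\geq2$. As $A$ has no divisors, such a section is zero if $w\neq0$ and constant if $w=0$. So $h$ is constant. By Rosenlicht's theorem \cite{Ro}, an algebraic group acting on an irreducible variety with no nonconstant invariant rational function has a dense open orbit. This proves the claim.

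We now fix $e$, lying over a point $a$, outside all the countably many exceptional sets above. We identify $Y_a$ with $Z$ and put
$$\widehat B=\widehat\cO_{Y'_a,p_a}=\varprojlim Q_n(a).$$
Move $e$ along the one-parameter subgroup $\ell_i$ of $T$, keeping the basis of $Q_n(a)$ fixed. The resulting curve in $V'$ is tangent to the open orbit. This means that $Q_n(a)$ has a derivation $\delta_i$ with
\begin{equation}\label{der}
\delta_i(t)=0,\qquad\delta_i(u_k)=\ell_i(w_k)u_k.
\end{equation}
In characteristic zero, derivations preserve the nilradical, so $\delta_i$ induces a derivation of $Q_{n-1}(a)$. The solutions of (\ref{der}) thus form an inverse system of nonempty affine spaces of finite dimension. Its limit is nonempty, and we get derivations $\delta_1,\dots,\delta_5$ of $\widehat B$ which preserve the maximal ideal and satisfy (\ref{der}).

The sheaf $\Omega_{Y'_a/Z}$ is supported on $\{t=0\}$, so its stalk at $p_a$ is killed by some power $t^c$. Every continuous derivation $\delta$ of $\widehat B$ therefore satisfies
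\begin{equation}\label{pole}
t^c\,\delta(\widehat B)\subset\delta(R)\,\widehat B.
\end{equation}
In particular $\delta$ is determined by its values on $R$. It follows that the $\delta_i$ commute, and that $\delta_5=\delta_1+\delta_2+\delta_3-\delta_4$. Choose a $\Q$-linear projection $\phi:\C\rightarrow\Q$. On each $Q_n(a)$, consider the operator which acts by $\phi(\alpha)$ on the generalized $\alpha$-eigenspace of $\delta_i$. These operators are compatible derivations satisfying (\ref{der}), so their limit is $\delta_i$. Hence the $\delta_i$ are diagonalizable on each $Q_n(a)$, with rational eigenvalues.

For $w\in\Q^4$, let
$$B_w=\{b\in\widehat B\ :\ \delta_i(b)=\ell_i(w)b\ \mbox{ for all }i\},\qquad B=\bigoplus_wB_w.$$
The maximal ideal of $\widehat B$ is generated by finitely many homogeneous elements $v_1,\dots,v_r$. Let $\Gamma$ be generated by $\Z^4$ and their weights. Then $B_w$ consists of the power series in the $v_k$ all of whose monomials have weight $w$. By Gordan's lemma, $B_0$ is a complete noetherian local ring, each $B_w$ is a finite $B_0$-module, and $B=B_0[v_1,\dots,v_r]$. The ideal $\m=(v_1,\dots,v_r)B$ contains every proper graded ideal, and the completion of $B$ at $\m$ is $\widehat B$. So $B_\m$ is Cohen--Macaulay of dimension $d+1$, and $t$ is not a zero divisor in $B$.

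To finish the proof of (i), let $\p$ be a minimal prime of $B$. It is graded, and we put $D=B/\p$. A nonzerodivisor of $R$ remains one on $Y'_a-\{t=0\}$, hence on $Y'_a$, hence in $B$. Since $R$ has no embedded primes, $\p\cap R$ is a minimal prime of $R$. So the weights of $D$ generate a group of rank at least $d$. The dimension formula over the complete local ring $D_0$ reads
$$d+1=\dim D_0+{\rm trdeg}_{D_0}D.$$
Here $\dim D_0\geq1$ because $t\notin\p$, and the transcendence degree is at least the rank of the group of weights. Thus $\dim D_0=1$, and the transcendence degree equals this rank. The first equality, for all $\p$, shows that $B_0$ is finite over $O$. The second shows that the fractions of $D$ of weight $0$ form a finite extension of $K$, whose degree bounds the ranks of the $D_w$. Finally, $B$ has a finite filtration by shifts of graded quotients of the rings $D$. Hence the $B_w$, which are free over $O$, have bounded rank.

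For (ii), write the finite $K$-algebra $B_0[1/t]$ as a product of local rings. This decomposes $B[1/t]$ into a product of graded rings, in each of which the noninvertible homogeneous elements generate a proper ideal. Let $B^\flat$ be the product of the factors in which no $u_k$ is invertible. We must show that $R_K\rightarrow B^\flat$ is an isomorphism.

The quotient of $\cO_{Y'_a}/R_+^n\cO_{Y'_a}$ by its $t$-power torsion is supported on the curve $\Sigma'_a$, which maps isomorphically to $\Sigma_a$. This quotient is therefore finite over $\cO_Z/R_+^n\cO_Z$, and equal to it where $t\neq0$. Completing at $p_a$, we see that the kernel and cokernel of
$$(R/R_+^n)\otimes_{R_0}O\rightarrow\widehat B/R_+^n\widehat B$$
are killed by a power of $t$. Taking weight spaces and inverting $t$ gives
$$R_K/R_+^nR_K\cong B^\flat/R_+^nB^\flat\quad\mbox{for all }n.$$
By the graded Krull intersection theorem, the powers of $R_+$ have zero intersection in $R_K$ and in $B^\flat$. The weight spaces have finite dimension, so in each weight these powers vanish for large $n$. This proves (ii).

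For (iii), the five ideals $J_i(R)\cO_{Y'_a}$ have zero intersection where $t\neq0$, hence everywhere. By flatness of completion, $\bigcap_iJ_i(R)\widehat B=0$. Since $\delta_i(R)\subset J_i(R)$, the inclusion (\ref{pole}) gives
$$t^cJ_i(B)\subset J_i(R)\widehat B.$$
Both assertions of (iii) follow, because $t$ is not a zero divisor.
\qed

\begin{rema}
Isotriviality phenomena for algebraic families over a base without meromorphic functions are classical, see Fujiki \cite{Fu}. Applying Rosenlicht's theorem to jets is an idea of Gromov, used on such bases by Dumitrescu \cite{Du}. The twisting by $\mathcal T$ is essential here: by \cite{Ce}, the product $A\times\overline Z$ has a strong Macaulayfication.
\end{rema}

\section{Construction of the examples}

Both examples come from the cone over five toric surfaces glued like the faces of a prism, with $\lambda$ as a gluing parameter. Such unions are stable toric varieties in the sense of Alexeev \cite{Al}. The module $E$ below is a family of band modules over the singularity $x_1x_2x_3=0$, of the kind studied by Burban and Drozd \cite{BD}.

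Let $P$ be the quotient of $\C[\lambda^{\pm1}][x_1,x_2,x_3,y_1,y_2,y_3]$ by the relations
\begin{equation}\label{quad}
x_1y_2=x_2y_1,\qquad x_2y_3=x_3y_2,\qquad x_1y_3=\lambda x_3y_1,
\end{equation}
\begin{equation}\label{cub}
x_1x_2y_3=0,\qquad x_1y_2y_3=0.
\end{equation}
We give $x_i$ the weight $(e_i,0)$ and $y_i$ the weight $(e_i,1)$, where $e_1,e_2,e_3$ is the standard basis of $\Z^3$. The weights of monomials are the integral points of $\Pi$.

By (\ref{quad}), two monomials of the same weight differ in $P$ by a power of $\lambda$. If $w$ is interior to $\Pi$, some monomial of weight $w$ is divisible by one of the monomials (\ref{cub}): by the first if $\ell_5(w)\geq2$, and by the second if $\ell_5(w)=1$. So $P_w=0$ in this case, and $P$ embeds in the product of the five rings $P/J_i(P)$. For $i\leq3$, this ring is a family of quadric cones, obtained by setting $x_i=y_i=0$. For $i=4$ and $i=5$, it is the polynomial ring over $\C[\lambda^{\pm1}]$ in the $x_k$ and in the $y_k$ respectively. All five are domains of dimension $4$, flat over $\C[\lambda^{\pm1}]$, whose weights generate a group of rank $3$. Thus $P$ is reduced, and $P_w$ is free of rank one for every integral point $w$ of the boundary of $\Pi$.

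Applying the three relations (\ref{quad}) in turn shows that they force each monomial in (\ref{cub}) to equal $\lambda$ times itself. So the relations (\ref{cub}) are redundant when $t$ is inverted. Hence $P[1/t]$ is a complete intersection of dimension $4$, and is Cohen--Macaulay.

Let $E\subset P$ be the part of degree $j=1$ in the $y_k$. Over $\C[\lambda^{\pm1},t^{-1}][x_1,x_2,x_3]$, the module $E[1/t]$ is presented by the matrix
$$\begin{pmatrix}x_2&-x_1&0\\0&x_3&-x_2\\-\lambda x_3&0&x_1\end{pmatrix},$$
whose determinant is $-t\,x_1x_2x_3$. It is therefore Cohen--Macaulay of dimension $3$.

We consider a quotient and a subring of $P$:
$$R^{(1)}=P/\big((x_1x_2x_3)+(y_1,y_2,y_3)^2\big),\qquad R^{(2)}=\bigoplus_{\ell_4(w)\neq1}P_w.$$

\begin{prop}\label{prop3}
The rings $R^{(1)}$ and $R^{(2)}$ satisfy the assumptions of section \ref{crit}, with $d=2$ and $d=3$ respectively. The ring $R^{(2)}$ is reduced.
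\end{prop}

{\bf Proof.} Assumption \ref{a} and the reducedness of $R^{(2)}$ are inherited from $P$. We have
$$R^{(1)}=\C[\lambda^{\pm1}][x_1,x_2,x_3]/(x_1x_2x_3)\ \oplus\ E,$$
where $E=J_4(R^{(1)})$ has square zero. Both summands are free of $t$-torsion and become Cohen--Macaulay of dimension $3$ when $t$ is inverted. The irreducible components are the three families of coordinate planes. This gives assumption \ref{b} with $d=2$.

The ring $P$ is finite over $R^{(2)}$, which contains the $x_k$ and the $y_k^2$. So $R^{(2)}$ is finitely generated, and its components have dimension $4$ and weights of rank $3$. In the exact sequence of $R^{(2)}$-modules
$$0\rightarrow R^{(2)}\rightarrow P\rightarrow E\rightarrow0,$$
the last two terms have depth $4$ and depth at least $3$ at every closed point where $t\neq0$. So $R^{(2)}$ has depth $4$ at these points, which gives assumption \ref{b} with $d=3$.

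We turn to assumption \ref{c}, and write $M^{(k)}=M(R^{(k)}_K)$. On the support of $M^{(1)}$, the open set $U_i$ is defined by $x_i^2\neq0$. The elements
$$s_i=\frac{x_iy_i}{x_i^2}\in M^{(1)}[1/x_i^2]$$
are nonzero and have weight $\gamma$. The relations (\ref{quad}) say exactly that $s=(s_1,s_2,s_3)$ satisfies (\ref{glue}). So $N_\gamma\neq0$. But $M^{(1)}_\gamma=0$, since $\gamma\notin\Pi$. This is assumption \ref{c} for $R^{(1)}$.

For $R^{(2)}$, the set $U$ is the complement of the vertex in $\Spec S(R^{(2)}_K)$. We have $M(P_K)/M^{(2)}=M^{(1)}$, whence an exact sequence of sheaves on $U$
$$0\rightarrow(M^{(2)})^\lambda\rightarrow M(P_K)^\lambda\rightarrow(M^{(1)})^\lambda\rightarrow0.$$
Suppose that the section $s$ of the last sheaf lifts to the middle one. It then has a lift $(f_1,f_2,f_3)$ of weight $\gamma$. The part of weight $\gamma$ of $P_K[1/x_1]$ is spanned by $y_1/x_1$, so $f_1=y_1/x_1$ where $x_1^2\neq0$. This element is nonzero in $P_K[1/(x_1y_1)]$, because $x_1y_1$ is not nilpotent. On the other hand, $U_1$ also contains the set where $y_1^2\neq0$. All weights of $P_K[1/y_1]$ satisfy $\ell_5\geq0$, while $\ell_5(\gamma)=-1$, so $f_1$ vanishes on this set. This is a contradiction.

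Hence $H^1(U,(M^{(2)})^\lambda)\neq0$. This group is the second local cohomology group of $N=H^0(U,(M^{(2)})^\lambda)$ at the vertex. The module $M^{(2)}$ contains $x_1y_1^3\neq0$ and is a direct summand of $R^{(2)}_K$, so its support has dimension $3$, and the same is true of $N$. Therefore $N$ is not a finitely generated Cohen--Macaulay module.
\qed

Theorem \ref{main} follows from Propositions \ref{prop1} and \ref{prop3}. For the reduced example we take $R=R^{(2)}$ and $g=n-4$, and for the other we take $R=R^{(1)}$ and $g=n-3$.
\qed

\section{Appendix}

We show here that there is no counterexample of smaller dimension. We use two algebraic results.

\begin{theo}\label{known}
(a) {\rm(\cite[Satz 2]{Fa}, \cite[4.2]{Sc})} Let $(D,\m)$ be a noetherian local ring of positive dimension such that $H^i_\m(D)$ has finite length for $i<\dim D$. There is an integer $e$ such that the blow-up of every parameter ideal contained in $\m^e$ is Cohen--Macaulay.

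(b) {\rm(\cite[Theorem 5.3]{Ce})} A locally equidimensional excellent noetherian scheme has a Cohen--Macaulay blow-up whose centre is disjoint from its Cohen--Macaulay locus.
\end{theo}

\begin{prop}\label{prop4}
Every compact complex space $X$ of dimension at most $4$ has a strong Macaulayfication.
\end{prop}

{\bf Proof.} The space $\CM(X)$ is a disjoint union of pure dimensional parts. Replacing $X$ by the schematic closure of each of them, we may assume that $X$ has pure dimension $n$ and no embedded components. Let $\omega_X$ be its dualizing sheaf. Then $\mathcal{E}nd(\omega_X)$ is a coherent commutative $\cO_X$-algebra which satisfies Serre's condition $(S_2)$ and equals $\cO_X$ on $\CM(X)$ \cite{Ao}. Passing to its spectrum, we may assume that $X-\CM(X)$ has codimension at least $3$, hence dimension at most $1$.

Let $C$ be an irreducible curve in $X-\CM(X)$, with ideal $\mathcal I$, and let $c$ be a general point of $C$. Let $(D,\m)$ be the localization of $\cO_{X,c}$ at the prime $\mathcal I_c$. It is an equidimensional quotient of a regular ring, and its punctured spectrum is Cohen--Macaulay. So (a) applies and provides an integer $e$.

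The subspaces $C_k$ defined by $\mathcal I^k$ are compact of dimension $1$, so they are projective schemes. Let $D'$ be the inverse limit of their algebraic local rings at the generic point. It is a complete noetherian local ring, with maximal ideal $\m'$ say. The maps $D'/\m'^k\rightarrow D/\m^k$ are flat, and $\m'$ generates the maximal ideal of the target. Thus $D'$ and $D$ have the same Hilbert function and the same dimension.

Choose a parameter ideal $\mathfrak q\subset\m'^e$, and $k$ such that $\m'^k\subset\mathfrak q$. Extend $\mathfrak q/\m'^k$ to a coherent ideal on $C_k$, and let $\mathcal J_C\subset\cO_X$ be its inverse image. Then $\mathcal J_C\widehat D=\mathfrak q\widehat D$, so $\mathcal J_CD$ is a parameter ideal contained in $\m^e$, and its blow-up is Cohen--Macaulay.

Let $X_1\rightarrow X$ be the blow-up of the product of the $\mathcal J_C$. Near the fibre over a point $x$, it is the analytification of the corresponding blow-up $X_{1,x}$ of $\Spec\cO_{X,x}$. The complement of the Cohen--Macaulay locus is the support of certain $\mathcal{E}xt$ sheaves, so it is compatible with analytification. Taking $x=c$, we see that the image of $X_1-\CM(X_1)$ in $X$ contains none of the curves $C$. This image is therefore finite.

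For each of its points $x$, we apply (b) to the locally equidimensional scheme $X_{1,x}$. The centre lies in an infinitesimal neighbourhood of the closed fibre, so it defines a closed subspace of $X_1$. Blowing up these finitely many subspaces gives a strong Macaulayfication of $X$.
\qed

\end{document}
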